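\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\dv}{\mathop{\mathrm{div}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\pa}[1]{{\frac\partial{\partial#1}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\title{The order of growth\\
of the number of orbital topological types\\
of planar polynomial vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fedorov proved that planar polynomial vector fields of degree $n$ with finitely
many singular points and at most $H$ limit cycles have at most
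$10^{157(H+n^2)}$ orbital topological types. We show that the dependence on $H$
is polynomial unless many of the cycles are semistable, and we prove a matching
lower bound. For structurally stable fields, and more generally for fields with
at most $n^2$ semistable cycles, the number of types is
$(2+H/n^2)^{\Theta(n^2)}$ for every $H$ up to the Hilbert number of degree
$n/3$. For arbitrary fields our upper bound has an extra factor $2^H$. It
follows that the total number of types grows faster than any $C^{n^2}$, and
that Smale's polynomial bound for the Hilbert number holds if and only if there
are $n^{O(n^2)}$ structurally stable types.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the phase portraits of real polynomial vector fields
\[
v=P(x,y)\pa x+Q(x,y)\pa y,\qquad \deg v=\max(\deg P,\deg Q).
\]
Two fields are \emph{orbitally topologically equivalent}, or have the same
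\emph{type}, if a homeomorphism of the plane carries the oriented trajectories
of the first onto those of the second. As in~\cite{F2}, a polynomial field with
finitely many singular points is called a \emph{$*$-field}.

A \emph{limit cycle} is an isolated closed trajectory. Each of its two sides is
attracting or repelling, and the cycle is \emph{semistable} if the sides behave
differently. A field $v$ is \emph{structurally stable} if all fields of degree
at most $\deg v$ with sufficiently close coefficients have the type of $v$.
Such a field is a $*$-field without semistable cycles (Remark~\ref{stable}).

\begin{definition}
Among the fields of degree at most $n$ with at most $H$ limit cycles, let
\begin{itemize}
\item $K(H,n)$ be the number of types of $*$-fields;
\item $K(H,s,n)$ be the number of types of $*$-fields with at most $s$
semistable cycles;
\item $S(H,n)$ be the number of types of structurally stable fields.
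\end{itemize}
Let $S(n)$ be the number of types of all structurally stable fields of degree
at most $n$. The \emph{Hilbert number} $\Hi(n)$ is the supremum of the number
of limit cycles over all fields of degree at most $n$.
\end{definition}

\subsection{Limit cycles and earlier bounds}

\begin{definition}[\cite{F2}]
A \emph{nest} is an open annulus that is bounded by two limit cycles and
contains no singular points. Two fields are \emph{equivalent modulo limit
cycles} if they become orbitally topologically equivalent after all nests are
removed from their phase spaces. The number of classes of $*$-fields of degree
at most $n$ under this relation is denoted by $M(n)$.
\end{definition}

Fedorov~\cite{F1,F2} proved that
\begin{equation}\label{old}
K(H,n)\le10^{157(H+n^2)},\qquad 10^{10^{-8}n^2}\le M(n)\le10^{471n^2}.
\end{equation}
We know of no later improvement of these estimates. They leave open how the
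number of types depends on $H$ when $H$ is much larger than $n^2$.

This range does occur. Christopher and Lloyd~\cite{CL} showed that
$\Hi(n)\ge cn^2\log n$. Recent preprints give $\Hi(n)\ge cn^{2.221}$
(Liu, Qin and Sun~\cite{LQS}) and
\begin{equation}\label{quartic}
\Hi(n)\ge\lfloor n/12\rfloor^4\qquad(n\ge24)
\end{equation}
(Lundberg~\cite[Theorem~1]{Lu}). The preprint~\cite{OA} asserts that $\Hi(n)$
is finite, without an explicit bound. Smale's 13th problem~\cite{Sm} asks
whether $\Hi(n)$ is bounded by a power of $n$. Our theorems do not depend on
these preprints, and we allow $\Hi(n)=\infty$. Only one assertion of
Corollary~\ref{total} uses~(\ref{quartic}).

\subsection{Main results}

Write $\binom H{\le t}=\sum_{j\le t}\binom Hj$. For $0<x\le1$ this sum is at
most $x^{-t}(1+x)^H$. Taking $x=t/(H+t)$, we get
\begin{equation}\label{binom}
\binom H{\le t}\le\bigl(e(1+H/t)\bigr)^t\qquad(t>0).
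\end{equation}

\begin{theorem}\label{upper}
Let $C=10^{27}$. For all $n\ge1$ and $H,s\ge0$,
\[
K(H,s,n)\le C^{(n+1)^2}\binom H{\le\frac32n^2}\binom H{\le s}.
\]
In particular,
\[
K(H,n)\le C^{(n+1)^2}\,2^H\binom H{\le\frac32n^2}\le C^{(n+1)^2}\,4^H.
\]
\end{theorem}

This improves the first bound in~(\ref{old}) for all $H$ and $n$. For fixed $n$
and $s$ it is polynomial in $H$. The next theorem shows that for $s\le n^2$ it
is optimal up to a constant factor in the exponent.

\begin{theorem}\label{sharp}
There are absolute constants $c_1,c_2>0$ such that, for all sufficiently large
$n$ and all integers $H$ with $0\le H\le\Hi(\lfloor n/3\rfloor)$,
\[
\Bigl(2+\frac H{n^2}\Bigr)^{c_1n^2}\le S(H,n)\le K(H,n^2,n)\le
\Bigl(2+\frac H{n^2}\Bigr)^{c_2n^2}.
\]
The upper bound holds for all $H$.
\end{theorem}

Some restriction on $H$ is needed in the lower bound, since the left-hand side
keeps growing after $H$ passes $\Hi(n)$.

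\begin{corollary}\label{total}
\begin{enumerate}
\item For some $c>0$ and all large $n$ we have $\log S(n)\ge cn^2\log\log n$.
With~(\ref{quartic}) this improves to
\[
\log S(n)\ge\bigl(\tfrac14-o(1)\bigr)n^2\log n.
\]
\item There is $q$ with $\Hi(n)\le n^q$ for all $n\ge2$ if and only if there is
$A$ with $S(n)\le n^{An^2}$ for all $n\ge2$.
\end{enumerate}
\end{corollary}

Thus a bound of the form $C^{n^2}$ is false for ordinary equivalence, even for
structurally stable fields. Modulo limit cycles it is true, and both constants
in~(\ref{old}) can be improved.

\begin{theorem}\label{modulo}
We have $2^{n^2/16-O(n\log n)}\le M(n)\le10^{27(n+1)^2}$.
\end{theorem}

All the lower bounds are consequences of the following statement.

\begin{theorem}\label{lower}
\begin{enumerate}
\item Let $N,m,d$ be positive integers with $N\le\Hi(m)$, and let
$k=d(d+1)/2$. Then
\[
S(2N,\,2m+2d+7)\ge4^{-(2m+7)^2}\binom{N+k}k.
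\]
\item For $q\ge3$ we have $S(0,4q-1)\ge\frac18\,(2^{q-1}/q)^{q-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The upper bound follows from Theorem~\ref{upper} and~(\ref{binom}). For the
lower bound, part~2 of Theorem~\ref{lower} gives
\begin{equation}\label{first}
\log_2S(H,n)\ge\log_2S(0,n)\ge n^2/16-O(n\log n)\ge n^2/20
\end{equation}
for large $n$. If $H\ge2$, apply part~1 with $N=\lfloor H/2\rfloor\ge H/3$,
$m=\lfloor n/3\rfloor$ and $d=\lfloor(n-2m-7)/2\rfloor$. For large $n$ we have
$n^2/80\le k\le n^2$ and $2m+7\le n$. Since $\binom{N+k}k\ge(1+N/k)^k$,
\[
\log_2S(H,n)\ge\frac{n^2}{80}\log_2\Bigl(2+\frac H{n^2}\Bigr)-3n^2.
\]
This also holds for $H\le1$, where the right-hand side is negative.
By~(\ref{first}), $3n^2\le60\log_2S(H,n)$, so $c_1=1/5000$ will do.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{total}]
The first bound follows from Theorem~\ref{sharp} and~\cite{CL}. For the second,
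use part~1 of Theorem~\ref{lower} with $m=\lfloor n/\log n\rfloor$,
$N=\lfloor m/12\rfloor^4$ and $d=\lfloor(n-2m-7)/2\rfloor$. Here
$k=(\frac18-o(1))n^2$ and $N/k=n^{2-o(1)}$.

If $\Hi(n)\le n^q$, then $S(n)=S(\Hi(n),n)\le n^{O(n^2)}$ by
Theorem~\ref{upper}. Conversely, if $S(n)\le n^{An^2}$, then
Theorem~\ref{sharp} with $n=3m$ gives $\Hi(m)\le(3m)^{2+A/c_1}$ for large $m$.
The remaining values of $m$ are covered by the monotonicity of $\Hi$.
\end{proof}

\begin{remark}
We do not know whether the upper bound of Theorem~\ref{sharp} holds for
$K(H,n)$ itself. Our upper and lower bounds for $K(H,n)$ differ by the factor
$2^H$, which only records which cycles are semistable. It would disappear if a
field of degree $n$ always had $O(n^2)$ semistable cycles. A count of
parameters suggests this, but we have no proof.

The constant in the exponent is not determined either. If $H/n^2\to\infty$ and
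$H\le\Hi(m)$ for some $m=o(n)$, then Theorems~\ref{upper} and~\ref{lower} place
$\log S(H,n)/(n^2\log(H/n^2))$ between $\frac18-o(1)$ and $\frac32+o(1)$.
\end{remark}

Sections~\ref{singular}--\ref{combinatorics} contain the upper bounds. They
rest on Fedorov's complete invariant~\cite{F2} and, like his proof, on Tutte's
enumeration of planar maps~\cite{Tu}. The new point is that the direction of
rotation changes only $O(n^2)$ times inside the nests.
Sections~\ref{rough}--\ref{nocycles} contain the proof of Theorem~\ref{lower}.
We first build a structurally stable field with exactly $2N$ limit cycles, and
then insert $k$ pairs of singular points between the cycles, independently of
each other. Three known devices are used there: Duff's rotated
fields~\cite{Du}; pulling a field back by a fold, as in~\cite{CL}; and
multiplying a field by a nonnegative polynomial to create a singular point,
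which is done for one point in~\cite[Section~4]{GS}. The Appendix shows that
the restriction to $*$-fields cannot be dropped.

\section{Singular points}\label{singular}

We complete the plane to a sphere by a point $\infty$, which is regarded as a
singular point. A singular point of a $*$-field is either monodromic or has a
neighbourhood made of finitely many hyperbolic, elliptic and parabolic sectors.
A \emph{separatrix} is a trajectory that bounds a hyperbolic sector.

\begin{proposition}\label{sectors}
A $*$-field of degree at most $n$ has at most $n^2$ finite singular points. The
number of its separatrices plus the number of its elliptic sectors, including
those at $\infty$, is at most $4(n+1)^2$.
\end{proposition}

\begin{proof}
Define the \emph{weight} of a singular point as the number of germs of
separatrices that bound its hyperbolic sectors plus the number of its elliptic
sectors. It is at most twice the number of hyperbolic and elliptic sectors. We
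have to bound the total weight.

Write $v=Dv_1$, where $D$ is a polynomial of degree $d$ and the components of
$v_1$ are coprime. The real zeros of $D$ are isolated. Hence they are singular
points of the reduced complex curve $D=0$, and there are at most $d(d-1)/2$ of
them. Away from them $D$ has constant sign. So a zero of $D$ that is not
singular for $v_1$ has weight $2$, and at a singular point of $v_1$ the fields
$v$ and $v_1$ have the same sectors. The number of finite singular points is at
most $(n-d)^2+d(d-1)/2\le n^2$.

Let the origin be a singular point of $v_1=(P_1,Q_1)$. Let $\mu$ be the
intersection multiplicity of $P_1$ and $Q_1$ there, and let $\nu$ be the
smaller of their orders, so that $\mu\ge\nu^2$. We recall why there are at most
$2\nu+2$ hyperbolic and elliptic sectors. The lowest homogeneous part of $v_1$
cannot be tangent to the level curves of both $x^2+y^2$ and $x^2+2y^2$. After a
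linear change we may therefore assume that $xP_1+yQ_1$ has order exactly
$\nu+1$. By Hurwitz's theorem, applied in the polar angle, this function has at
most $2\nu+2$ zeros on a small circle about the origin. Every hyperbolic or
elliptic sector contains one of these zeros (compare~\cite[\S2.4]{F2}).

If $\mu\ge2$, then $\mu\ge\nu+1$, so the weight is at most $4\nu+4\le4\mu$. If
$\mu=1$, the point is nondegenerate and its weight is $0$ or $4$. By Bezout's
theorem the singular points of $v_1$ have total weight at most $4(n-d)^2$.
There are at most $2n+2$ hyperbolic and elliptic sectors at $\infty$
\cite[Proposition~2.2]{F2}. The total weight is thus at most
$4(n-d)^2+d(d-1)+4n+4\le4(n+1)^2$.
\end{proof}

\section{The structure of $*$-fields}\label{structure}

In this section $v$ is a $*$-field of degree at most $n$ with finitely many
limit cycles.

\subsection{Chains and reversals}

\begin{definition}
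A \emph{chain} is the set of limit cycles in the closure of a maximal nest, or
a single limit cycle that lies in the closure of no nest. The cycles of a chain
are ordered from the outside inwards. A \emph{reversal} is a pair of
consecutive cycles of a chain, one running clockwise and the other
counterclockwise.
\end{definition}

\begin{lemma}\label{chains}
There are at most $n^2$ chains. If $A$ is the annulus between two consecutive
cycles of a chain, then one of the two sides facing $A$ is attracting and the
other is repelling.
\end{lemma}

\begin{proof}
The number of chains does not exceed the number of finite singular points
\cite[Lemma~1.1]{F2}, so Proposition~\ref{sectors} gives the first claim.

The union of the non-isolated closed trajectories in $\overline A$ is open,
because the return map is analytic. It is closed, because $\overline A$
contains no singular points. It misses $\partial A$, so it is empty. Hence $A$
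contains no closed trajectories. By the Poincar\'e--Bendixson theorem, a
trajectory in $A$ comes from one boundary cycle and tends to the other.
\end{proof}

\begin{proposition}\label{reversals}
There are at most $n(n-1)/2$ reversals.
\end{proposition}

\begin{proof}
By Sard's theorem we can rotate the coordinates so that $0$ and $\pi$ are
regular values of $\arg v$, both on $\{v\ne0\}$ and on every limit cycle. Then
$dQ\ne0$ where $Q=0$ and $P\ne0$. At such a point the derivative of $\arg v$
along $v$ equals $Q_x$. Hence $Q_x\ne0$ wherever the curve $Q=0$ meets a limit
cycle.

Let $A$ be the annulus of a reversal. The set $\{\arg v=0\}\cap\overline A$ is
a compact one-dimensional manifold transversal to $\partial A$. It meets the
inner cycle in an odd number of points, since the index of $v$ along a cycle
is~$1$. Therefore one of its arcs joins the inner cycle to the outer one.

The vector $\xi=(-Q_y,Q_x)$ is nonzero and tangent to this arc, and
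$\det(v,\xi)=PQ_x$ on it. At both ends of the arc $\xi$ crosses the cycle in
the same sense, outwards or inwards. The two cycles run in opposite directions,
so $\det(v,\xi)$ has opposite signs at the ends. As $P>0$ on the arc, $Q_x$
vanishes at an interior point. The curve $Q=0$ is smooth there, and $Q_x$ is
not identically zero on the analytic arc. So this point is an isolated solution
of $Q=Q_x=0$ in $\mathbb C^2$.

The set $\{\arg v=\pi\}$ gives a second isolated solution in $A$. The annuli of
different reversals are disjoint, and by Bezout's theorem there are at most
$n(n-1)$ isolated solutions.
\end{proof}

\subsection{Fedorov's graph}

We recall the equipped graph $\Gamma(v)$ on the sphere constructed
in~\cite[\S3]{F2}. A separatrix may wind onto a focus, a limit cycle or a
polycycle at one of its ends. It is then cut at its only intersection with a
closed transversal fixed near that limit set, and the winding part is
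discarded. The vertices of $\Gamma(v)$ are the singular points, the cutting
points, and one point on each limit cycle. There are three kinds of edges.
\begin{enumerate}
\item \emph{Orbit edges}: the separatrices, cut if necessary, and one
trajectory in each elliptic sector. They are oriented by the flow. Each carries
one of $19$ labels, of which $18$ are for separatrices and one is for elliptic
sectors.
\item \emph{Arcs}: the pieces into which the cutting points divide those closed
transversals that contain a cutting point. They are oriented counterclockwise.
\item \emph{Loops}: the limit cycles, oriented by the flow, with each side
labelled attracting or repelling. Each loop is a connected component of the
graph.
\end{enumerate}
Every singular point carries one of $5$ labels. The meaning of the labels of
singular points and orbit edges will not matter here.

The same graph is defined for the restriction of $v$ to a closed set bounded by
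limit cycles. In that case a side of a loop that faces away from the set gets a
blank label.

\begin{proposition}[{\cite[Proposition~3.1]{F2}}]\label{invariant}
Suppose that an orientation-preserving homeomorphism of the sphere fixes
$\infty$ and carries the graph of one field, with its orientations and labels,
onto the graph of another. Then the fields are orbitally topologically
equivalent. The same holds for restrictions to closed sets bounded by limit
cycles.
\end{proposition}

\begin{definition}
The \emph{reduced graph} $\Gamma_0(v)$ is obtained from $\Gamma(v)$ by keeping
only the outermost loop of each chain and erasing its orientation and labels.
\end{definition}

The closure of a nest is invariant and has no singular points, so no orbit edge
or arc meets it. Consequently $\Gamma(v)$ is recovered from $\Gamma_0(v)$, up
to a homeomorphism, by replacing each loop with the right number of parallel
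loops, oriented and labelled.

\section{Combinatorics}\label{combinatorics}

Graphs are counted up to orientation-preserving homeomorphisms fixing $\infty$.

\begin{proposition}\label{reduced}
The $*$-fields of degree at most $n$ have at most $(4\cdot10^{25})^{(n+1)^2}$
reduced graphs.
\end{proposition}

\begin{proof}
Put $w=(n+1)^2$. By Proposition~\ref{sectors} there are at most $4w$ orbit
edges, and hence at most $4w$ arcs. There are at most $n^2$ loops. Every
component of the graph is a loop or contains a singular point, so there are at
most $2n^2+1$ components. Adding at most $2n^2$ auxiliary edges, we obtain a
connected planar map with at most $l=11w$ edges. Root it at an edge issuing
from $\infty$.

By Tutte's formula~\cite{Tu}, the number of rooted planar maps with $j$ edges is
\[
\frac{2\cdot3^j(2j)!}{j!\,(j+2)!}\le\frac{2\cdot12^j}{(j+1)(j+2)}.
\]
So there are at most $12^l$ rooted maps with at most $l$ edges. To recover the
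reduced graph we specify the kind of each edge (orbit edge, arc, loop or
auxiliary), the orientation and label of each orbit edge, and the label of each
singular point. The singular points are the vertices that lie on no arc or
loop. The total is at most
\[
12^l\,4^l\,38^{4w}\,5^{w}=(48^{11}\cdot38^4\cdot5)^w<(4\cdot10^{25})^w.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Fix a reduced graph and an ordering of its loops. List the limit cycles chain
by chain, each chain from the outside inwards. Cut the list at the ends of the
chains and at the reversals. By Lemma~\ref{chains} and
Proposition~\ref{reversals} this gives at most $\frac32n^2$ blocks. Record
\begin{enumerate}
\item the positions in the list at which the blocks end: at most
$\binom H{\le3n^2/2}$ choices;
\item which blocks end a chain: at most $2^{3n^2/2}$ choices;
\item the positions of the semistable cycles: at most $\binom H{\le s}$ choices;
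\item the orientation and the outer label of the first cycle of each chain: at
most $4^{n^2}$ choices.
\end{enumerate}
These data determine the lengths of the chains and all the orientations. They
also determine all the labels. Indeed, along a chain the two sides of a cycle
have different labels exactly when it is semistable, and two sides facing the
same annulus have different labels by Lemma~\ref{chains}. So the data determine
$\Gamma(v)$, and by Proposition~\ref{invariant} the type of $v$. It remains to
use Proposition~\ref{reduced} and the inequality
$4\cdot10^{25}\cdot4\cdot2^{3/2}<10^{27}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modulo}]
As in~\cite{F2}, we use here that every polynomial field has finitely many
limit cycles~\cite{Ec,Il}. The graph of the restriction of $v$ to the
complement of its nests is determined by $\Gamma_0(v)$ and the following data.
For a chain with one cycle we need its orientation and two labels, which gives
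$8$ choices. For a longer chain we need the orientations of its two extreme
cycles and the labels of their sides facing away from the nest, which gives
$16$ choices. By Propositions~\ref{invariant} and~\ref{reduced},
\[
M(n)\le24^{n^2}(4\cdot10^{25})^{(n+1)^2}\le10^{27(n+1)^2}.
\]
Fields without limit cycles have no nests, so $M(n)\ge S(0,n)$. The lower bound
now follows from part~2 of Theorem~\ref{lower}.
\end{proof}

\section{Rough fields}\label{rough}

We collect the facts on structural stability needed for Theorem~\ref{lower}.
Write $z=(x,y)$. A field on the plane or the sphere is \emph{Morse--Smale} if
it has finitely many singular points and closed trajectories, all hyperbolic,
and no trajectory goes from a saddle to a saddle. The union of the singular
points and closed trajectories of $v$ is denoted by $\mathcal R(v)$.

\begin{definition}
Let $v$ have degree $m$ and top homogeneous part $v_m$. We call $v$
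\emph{dissipative} if there is a smooth function $V>0$ on $\R^2\setminus\{0\}$,
positively homogeneous of degree $2$, with $dV(v_m)<0$. A dissipative
Morse--Smale field is called \emph{rough}.
\end{definition}

Let $v$ be dissipative. By homogeneity there is $c$ such that $dV(v')<0$ on
$\{V\ge c\}$ for all fields $v'$ of degree at most $m$ close to $v$. Their
singular points and closed trajectories lie in the disc $\{V<c\}$. Outside the
disc their trajectories come from $\infty$ and cross each level of $V$ once.

If $v$ is rough, two classical theorems apply to the disc $\{V\le c\}$, for any
large $c$.
\begin{itemize}
\item By the Andronov--Pontryagin theorem~\cite{ALGM,Pe}, a Morse--Smale field
on a compact planar domain, transversal to the boundary, is equivalent to every
$C^1$-close field by a homeomorphism close to the identity. The equivalence
extends along trajectories to the outside of the disc. Thus \emph{rough fields
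are structurally stable}.
\item By Meyer's theorem~\cite{Me}, there is a smooth \emph{energy function}
$L$ on the disc with $dL(v)<0$ outside $\mathcal R(v)$. It is constant on each
component of $\mathcal R(v)$.
\end{itemize}

Let $J$ be the rotation of tangent vectors by $\pi/2$, on the plane or on the
round sphere. For a field $w$ put $w_\theta=\cos\theta\,w+\sin\theta\,Jw$. The
next lemma is a standard part of Duff's theory~\cite{Du}; see
also~\cite[Chapter~4]{Pk}.

\begin{lemma}\label{rotation}
Let $w$ be an analytic field on the plane or the sphere with finitely many
singular points, all nondegenerate. For all but countably many $\theta$, the
singular points and closed trajectories of $w_\theta$ are hyperbolic and there
are no saddle connections. For such $\theta$ the field $w_\theta$ is
Morse--Smale if it is dissipative or is defined on the sphere.
\end{lemma}

\begin{proof}
Rotation preserves the singular points and the determinants of the linear parts
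$A$. If $\det A>0$, then $(\tr A)^2+(\tr JA)^2\ge4\det A>0$. So the trace of
the rotated linear part vanishes only for a discrete set of $\theta$.

Consider the displacement function of a closed trajectory, or the splitting
function of a saddle connection. Its derivative in $\theta$ is, up to a nonzero
factor, the integral along the trajectory of
$\det(w_\theta,\partial_\theta w_\theta)=|w|^2$ with a positive weight. Hence
this derivative is nonzero. It follows that connections of bounded length occur
at isolated values of $\theta$. It also follows that the closed trajectories
form countably many analytic families $\theta=\theta(t)$, where $t$ is a
coordinate on a transversal. The non-hyperbolic ones correspond to critical
values of the functions $\theta(t)$, and these form a countable set.

Finally, infinitely many closed trajectories in a compact set would accumulate
on a non-hyperbolic singular point, a non-hyperbolic closed trajectory, or a
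saddle connection.
\end{proof}

\begin{remark}\label{stable}
By Sard's theorem, adding a small generic constant vector to a polynomial field
makes its singular points nondegenerate. By Lemma~\ref{rotation}, a small
rotation then makes its limit cycles hyperbolic. So a structurally stable field
is equivalent to a $*$-field without semistable cycles, and is therefore such a
field itself. In particular $S(H,n)\le K(H,0,n)$.
\end{remark}

Suppose that $w_j\to w$ in the $C^1$ topology on compact sets, and that
$\gamma_j$ are closed trajectories of $w_j$ lying in a fixed compact set. A
subsequence of the $\gamma_j$ converges in the Hausdorff metric to a compact
connected $w$-invariant set $\Lambda$.

\begin{lemma}\label{limit}
Let $L$ be a smooth function and $E$ a set such that $L(E)$ is finite and
$dL(w)<0$ on $\Lambda\setminus E$. Then $\Lambda\subset E$.
\end{lemma}

\begin{proof}
Otherwise $L$ is not constant on $\Lambda$. Choose $c\notin L(E)$ strictly
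between its minimum and maximum on $\Lambda$. For large $j$ in the subsequence,
$L$ takes values on both sides of $c$ on $\gamma_j$. As $\gamma_j$ is closed,
it has a point where $L=c$ and $dL(w_j)\ge0$. These points accumulate at a
point of $\Lambda\setminus E$ where $dL(w)\ge0$, a contradiction.
\end{proof}

We shall combine this lemma with two standard facts about $C^1$-small
perturbations. A fixed small neighbourhood of a hyperbolic singular point
contains no closed trajectory of the perturbed field. A fixed small
neighbourhood of a hyperbolic cycle contains exactly one, its
\emph{continuation}.

\section{Prescribing the number of limit cycles}\label{prescribe}

Bifurcation methods usually give fields with \emph{at least} a given number of
cycles. To estimate $S(H,n)$ from below we need to control the exact number.

\begin{proposition}\label{exact}
If $N$ is an integer with $1\le N\le\Hi(m)$, then there is a rough field of
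degree $2m+7$ with exactly $2N$ limit cycles.
\end{proposition}

\begin{proof}
\emph{Step 1: a rough field with at least $N$ cycles.} Some field of degree at
most $m$ has at least $N$ limit cycles. By~\cite[Proposition~2]{GS} there is
then a field of degree at most $m$ with at least $N$ hyperbolic limit cycles.
Add to it $-\epsilon|z|^{2j}z$, where $2j+1\in\{m+1,m+2\}$ and $\epsilon>0$ is
small. This makes it dissipative. After adding a small constant and applying
Lemma~\ref{rotation}, we get a rough field $v=(P,Q)$ of degree at most $m+2$
with at least $N$ cycles.

\emph{Step 2: a disc containing exactly $N$ cycles.} For a cycle $\gamma$ put
$\rho_\gamma(a)=\max_{z\in\gamma}|z-a|$. This function is Lipschitz. At a point
$a$ where it is differentiable, the maximum is attained at
$a-\rho_\gamma(a)\nabla\rho_\gamma(a)$. Two Lipschitz functions have equal
gradients almost everywhere on the set where they coincide. Since distinct
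cycles are disjoint, the numbers $\rho_\gamma(a)$ are distinct for almost
every~$a$. Hence there is a nonempty open set of pairs $(a,\rho)$ for which the
disc $|z-a|\le\rho$ contains exactly $N$ cycles, all in its interior.

For almost every such pair, the boundary circle avoids the singular points and
is transversal to all the cycles. Also, for almost every pair the function
$\langle v(z),z-a\rangle$ has only simple zeros on the circle. This follows
from the parametric transversality theorem, because the derivative of this
function in $a$ at fixed $z$ is $-v(z)\ne0$. Fix a pair with all these
properties, and normalize the disc to be $|z|\le1$.

\emph{Step 3: folding.} On the sphere $X^2+Y^2+Z^2=1$ consider the tangent field
\[
w=ZP\pa X+ZQ\pa Y-(XP+YQ)\pa Z,
\]
where $P$ and $Q$ are evaluated at $(X,Y)$. The projection
$\pi(X,Y,Z)=(X,Y)$ takes $w$ to $Zv$. Thus each open hemisphere carries a copy
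of the portrait of $v$ in the disc, with time reversed in the lower one.

Let $\phi$ be the longitude and let $g(\phi)$ be the value of $XP+YQ$ on the
equator. The singular points on the equator are the zeros of $g$, and at all
its other points $w$ is transversal to the equator. In the coordinates
$(\phi,Z)$, the linear part at a zero of $g$ has determinant
$(XQ-YP)g'(\phi)\ne0$. So all singular points of $w$ are nondegenerate.

We claim that $w_\theta$ has exactly $2N$ closed trajectories for all small
$\theta\ne0$. The reflection $\iota\colon Z\mapsto-Z$ takes $w$ to $-w$ and
anticommutes with $J$. Hence it takes $w_\theta$ to $-w_{-\theta}$. If $\gamma$
is a closed trajectory of $w_\theta$, then $\iota(\gamma)$ is a closed
trajectory of $w_{-\theta}$. Since
$\det(w_\theta,w_{-\theta})=-\sin2\theta\,|w|^2$, all intersections of these
two curves are transversal and have the same sign. On the sphere this forces
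the curves to be disjoint. Therefore \emph{$\gamma$ does not meet the equator}.

Now let $\theta_j\to0$, $\theta_j\ne0$, and let closed trajectories $\gamma_j$
of $w_{\theta_j}$ in the upper hemisphere converge to $\Lambda$. The set
$\Lambda$ is invariant and lies in $\{Z\ge0\}$, so it meets the equator only at
singular points. Let $L$ be an energy function of $v$. Apply Lemma~\ref{limit}
to $L\circ\pi$, taking for $E$ the union of $\pi^{-1}(\mathcal R(v))$ and the
singular points on the equator. We get $\Lambda\subset E$. The cycles of $v$
that cross the unit circle lift to trajectories that cross the equator, and
these do not meet $\Lambda$. So $\Lambda$ is a singular point or the lift of
one of the $N$ cycles.

The singular points off the equator are hyperbolic, so $\Lambda$ is none of
them. If $\Lambda$ were a point of the equator, $\gamma_j$ would bound a small
disc in the open upper hemisphere close to that point. This disc would contain
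a singular point of $w_{\theta_j}$, hence of $w$, which is impossible for large
$j$. Thus for small $\theta\ne0$ the closed trajectories in the upper
hemisphere are exactly the continuations of the $N$ lifted cycles. The lower
hemisphere is treated by applying $\iota$. The claim follows.

\emph{Step 4: back to the plane.} By Lemma~\ref{rotation}, choose a small
$\theta\ne0$ for which $W=w_\theta$ is Morse--Smale. There is a sink or a
source of $v$ inside any cycle. One of its two lifts is a source of $w$, and
hence of $W$. Rotate the sphere to put this source at the north pole. The
components $W_1,W_2,W_3$ are polynomials of degree at most $D=m+4$. In the
stereographic coordinate $z=(X,Y)/(1-Z)$ we have
\[
\dot z=\tfrac12(1+|z|^2)\bigl((W_1,W_2)+W_3\,z\bigr),
\]
so $u=(1+|z|^2)^{D-1}\dot z$ is a polynomial field. It is Morse--Smale and has
exactly $2N$ cycles.

In the coordinate $\zeta=z/|z|^2$ at the pole, $W=A\zeta+O(|\zeta|^2)$, and the
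eigenvalues of $A$ have positive real parts. So $\dot z=h(z)+O(1)$ as
$z\to\infty$, where $h$ is the image of the field $A\zeta$ under the inversion.
The field $h$ is homogeneous of degree $1$ and does not vanish. Hence $u$ has
degree $2D-1=2m+7$ and top part $|z|^{2D-2}h$. Take a positive definite
quadratic form $q$ that increases along $A\zeta$. The function
$V(z)=1/q(z/|z|^2)$ shows that $u$ is dissipative.
\end{proof}

\section{Marking the regions}\label{marking}

\subsection{The tree of regions}

Let $v$ be a rough field of degree $m$. Its \emph{regions} are the components
of the complement of its limit cycles in the sphere. They are the vertices of a
tree whose edges are the cycles. The root is the region that contains $\infty$.
A region is \emph{branching} if it has at least two children.

In the closure of a region $R$, collapse each boundary cycle to a point. We get
a sphere on which these points, and also $\infty$ if it belongs to $R$, behave
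as sinks or sources. Let $\Sigma(R)$ be the graph on this sphere whose vertices
are the sinks and whose edges are the unstable manifolds of the saddles. Its
faces are the basins of the sources, which are open discs. Thus $\Sigma(R)$ is
a connected planar map, and each boundary cycle of $R$ corresponds to one of
its vertices or faces.

Let $\sigma(R)$ be the number of saddles in $R$, that is, of edges of
$\Sigma(R)$. If $R$ is branching, the map has at least three vertices and faces
in total, so $\sigma(R)\ge1$ by Euler's formula.

Call an automorphism $\tau$ of the rooted tree \emph{admissible} if, for every
branching region $R$, the bijection between the children of $R$ and those of
$\tau R$ is induced by an isomorphism of maps $\Sigma(R)\to\Sigma(\tau R)$. The
isomorphism may reverse the orientation.

\begin{lemma}\label{automorphisms}
There are at most $4^{m^2}$ admissible automorphisms.
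\end{lemma}

\begin{proof}
An isomorphism of connected maps is determined by the image of one edge with a
chosen direction and side. So, once $\tau R$ is known for a branching region
$R$, there are at most $4\sigma(R)\le4^{\sigma(R)}$ choices for $\tau$ on the
children of $R$. At the other regions there is no choice. Construct $\tau$
starting from the root, and use $\sum_R\sigma(R)\le m^2$.
\end{proof}

\subsection{Inserting singular points}

\begin{proposition}\label{insert}
Let $v$ be a rough field of degree $m$, let $d\ge1$ and $k=d(d+1)/2$. Assign an
integer $I(R)\ge0$ to each region so that $\sum_RI(R)=k$. Then there is a rough
field $v^I$ of degree $m+2d$ with the following properties.
\begin{enumerate}
\item Its limit cycles are continuations of those of $v$, one for each. In
particular, the two trees of regions are identified.
\item It has exactly $2I(R)$ more singular points in the region $R$ than $v$
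has.
\item If $I(R)=0$, the maps $\Sigma(R)$ of $v$ and $v^I$ are isomorphic,
compatibly with the correspondence of boundary cycles.
\end{enumerate}
\end{proposition}

\begin{proof}
The polynomials of degree at most $d-1$ form a space of dimension $k$. The
determinant of the interpolation problem at $k$ points is a nonzero polynomial
in these points. So we can choose points $a_1,\dots,a_k\notin\mathcal R(v)$,
with $I(R)$ of them in each region $R$, at which it does not vanish. Let
$\ell_1,\dots,\ell_k$ be the Lagrange basis, so that $\ell_i(a_j)=\delta_{ij}$
and $\sum\ell_i=1$. Put
\[
F(z)=\sum_i|z-a_i|^2\ell_i(z)^2,\qquad
G(z)=\sum_i\langle Jv(a_i),z-a_i\rangle\,\ell_i(z)^2.
\]
The polynomial $F$ is positive except at the points $a_i$, where it has
nondegenerate minima with value $0$. It has degree $2d$. Its top part is
positive away from the origin, since $x^{d-1}$ and $y^{d-1}$ are linear
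combinations of the $\ell_i$. Further, $\deg G\le2d-1$, $G(a_i)=0$ and
$\nabla G(a_i)=Jv(a_i)$. Consider the field
\[
u=(F-\epsilon)\,v+\delta\,G\,Jv.
\]
We shall take $v^I=u_\theta$, choosing first $\delta>0$, then $\epsilon>0$, and
then $\theta$, all small. The field $Fv$ is dissipative of degree $m+2d$, hence
so is $u_\theta$.

\emph{Singular points.} These are the zeros of $v$ and the solutions of
$F=\epsilon$, $G=0$. The former remain hyperbolic. For small $\epsilon$ the
latter lie near the points $a_i$. Near $a_i$ the curve $G=0$ is smooth, and the
restriction of $F$ to it has a nondegenerate minimum at $a_i$. So there are
exactly two solutions near $a_i$, and both are nondegenerate singular points.

\emph{Closed trajectories away from the points $a_i$.} Near $a_i$ choose
coordinates $(\xi,\eta)$ that vanish at $a_i$, where $\xi$ is a first integral
of $Jv$ and $\eta$ is a first integral of $v$. Then $d\xi(v)\ne0$,
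$d\eta(Jv)\ne0$, and along $u$
\begin{equation}\label{local}
\dot\xi=(F-\epsilon)\,d\xi(v),\qquad\dot\eta=\delta\,G\,d\eta(Jv).
\end{equation}
Since $dG(Jv)\ne0$ at $a_i$, the curve $G=0$ is locally the graph of a smooth
function $\eta=f(\xi)$ with $f(0)=0$. Fix small closed discs $U_i$ about the
points $a_i$ in which all this holds. They do not depend on
$\delta,\epsilon,\theta$.

As $(\delta,\epsilon,\theta)\to0$, the field $u_\theta$ tends to $Fv$, and its
closed trajectories stay in a fixed compact set. Apply Lemma~\ref{limit} to an
energy function of $v$, with $E=\mathcal R(v)\cup\{a_1,\dots,a_k\}$. It shows
that when all three parameters are small, every closed trajectory of $u_\theta$
is the continuation of a cycle of $v$ or lies in some $U_i$.

\emph{Closed trajectories in $U_i$.} Fix a small $\delta>0$. For $\epsilon=0$
we have
\[
\dv u(a_i)=\delta\,dG(Jv)(a_i)=\delta|v(a_i)|^2>0.
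\]
So there is a closed disc $U_i'$ about $a_i$ on which $\dv u>0$ for all small
$\epsilon$.

Let $\Lambda\subset U_i$ be a nonempty compact invariant set of $u$. At the
points of $\Lambda$ where $\xi$ is largest or smallest we have $\dot\xi=0$, and
hence $F=\epsilon$ by~(\ref{local}). Therefore $\xi=O(\sqrt\epsilon)$ on all of
$\Lambda$. At the points where $\eta$ is largest or smallest we have $G=0$,
that is, $\eta=f(\xi)$. Therefore $\eta=O(\sqrt\epsilon)$ on $\Lambda$ as well.
The constants do not depend on $\Lambda$. Fix $\epsilon$ so small that every
such $\Lambda$ lies in the interior of $U_i'$.

Suppose that $u_{\theta_j}$ has a closed trajectory in $U_i$ for a sequence
$\theta_j\to0$. A subsequence of these trajectories converges to a set
$\Lambda$ as above. Its terms eventually lie in $U_i'$, where
$\dv u_{\theta_j}>0$ for large $j$. This contradicts Bendixson's criterion. So
for all small $\theta$ there is no closed trajectory in $U_i$. By
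Lemma~\ref{rotation} we can choose such a $\theta$ with $u_\theta$ rough. This
proves properties~1 and~2.

For property~3, remove from $R$ thin collars of the boundary cycles, bounded by
closed transversals, and the neighbourhood $\{V>c\}$ of $\infty$. On the
remaining compact domain $F>0$. There $Fv$ is Morse--Smale, has the same
trajectories as $v$, and is $C^1$-close to $u_\theta$. The Andronov--Pontryagin
theorem gives an equivalence close to the identity. In the removed parts the
trajectories of both fields run between the transversal and the corresponding
cycle, or come from $\infty$. So the two maps are isomorphic as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}, part 1]
Let $v$ be the field given by Proposition~\ref{exact}. Its tree has $2N$ edges
and $2N+1$ vertices. At most $N$ vertices are branching, so at least $N+1$ are
not. Hence there are at least $\binom{N+k}k$ functions $I\ge0$ with sum $k$
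that vanish on the branching regions. Each gives a structurally stable field
$v^I$ of degree $2m+7+2d$ with exactly $2N$ limit cycles.

An equivalence between $v^I$ and $v^{I'}$ induces an automorphism $\tau$ of the
rooted tree. It also induces isomorphisms between the maps of corresponding
regions. By property~3 of Proposition~\ref{insert}, $\tau$ is admissible
for~$v$. If $\nu(R)$ is the number of singular points of $v$ in $R$, then
property~2 gives
\[
\nu(\tau R)+2I'(\tau R)=\nu(R)+2I(R).
\]
Thus $I$ and $\tau$ determine $I'$. By Lemma~\ref{automorphisms}, each type
arises from at most $4^{(2m+7)^2}$ functions $I$.
\end{proof}

\section{Fields without limit cycles}\label{nocycles}

\begin{proof}[Proof of Theorem~\ref{lower}, part 2]
Put $n=4q-1$ and $l=\lceil q/2\rceil$. Choose integers $\mu_{ij}\ge1$ for
$1\le i\le l$ and $1\le j\le q-1$, with $\sum_i\mu_{ij}=q$ for every $j$. The
number of choices is
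\[
\binom{q-1}{l-1}^{q-1}\ge(2^{q-1}/q)^{q-1}.
\]
We shall build a rough field from which the array $(\mu_{ij})$ can be read off.

Define polynomials $p_1,\dots,p_{2q-1}$ in $x$ as follows. For odd $t$ let
$p_t(x)=-\prod_{i=1}^{2l-1}(x-i)$. Let $p_{2j}$ have leading term $-x^{2q-1}$
and $2q-1$ simple real roots. At $q$ of these roots its derivative is negative.
Place $\mu_{ij}$ of these $q$ roots in the interval $|x-(2i-1)|<\frac14$. By
Lagrange interpolation in $y$, there is a polynomial $P_0$ of degree at most
$4q-3$ with $P_0(x,t)=p_t(x)$ for all $t$. Put
\[
P=P_0-\epsilon x^n,\qquad Q=-\lambda(1+y^2)^q\prod_{t=1}^{2q-1}(y-t).
\]
The top part of $v=(P,Q)$ is $(-\epsilon x^n,-\lambda y^n)$, so $v$ is
dissipative for $\epsilon,\lambda>0$. There are no closed trajectories, because
$y$ is monotone along every trajectory. For large $|x|$ the polynomials $p_t$
have the sign of $-x^n$. So we can fix $\epsilon$ so small that the real roots
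of $P(\cdot,t)$ are simple and are just those of $p_t$, slightly moved. The
Jacobian matrix of $v$ is triangular, and all singular points are hyperbolic.

The lines $y=t$ are invariant. They attract for odd $t$ and repel for even~$t$.
The sinks are points $O_{ij}$ near $(2i-1,2j-1)$, where $1\le i\le l$ and
$1\le j\le q$. Between $O_{ij}$ and $O_{i+1,j}$ lies a saddle whose unstable
manifold joins these two sinks. The remaining saddles lie on the even lines,
$\mu_{ij}$ of them on the segment $y=2j$, $|x-(2i-1)|<\frac14$.

Let $(x_0,2j)$ be a saddle on this segment. We claim that for large $\lambda$
its unstable manifold joins $O_{ij}$ to $O_{i,j+1}$. Choose $x_-<x_0<x_+$ in
the segment with $P(x_-,2j)>0>P(x_+,2j)$. Take $\kappa>0$ so small that $v$
enters the two rectangles
\[
[x_-,x_+]\times[2j-\kappa,2j+\kappa],\qquad
[2i-\tfrac32,2i-\tfrac12]\times[2j+1-\kappa,2j+1+\kappa]
\]
through their vertical sides. This choice does not depend on $\lambda$. The
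upper separatrix leaves the first rectangle through its top. Between the two
rectangles $dx/dy=O(1/\lambda)$, so it enters the second one. All trajectories
in the second rectangle tend to $O_{i,j+1}$. The lower separatrix is treated in
the same way, and the claim follows.

In particular there are no saddle connections, so $v$ is rough. Consider the
graph whose vertices are the sinks and whose edges are the unstable manifolds
of the saddles. It is an invariant of the type. For our field it is the
$l\times q$ grid in which the edge $O_{ij}O_{i,j+1}$ has multiplicity
$\mu_{ij}$. The grid has at most $8$ automorphisms, so each type arises from at
most $8$ arrays.
\end{proof}

\appendix

\section{Appendix: Curves of singular points}

Theorems~\ref{upper} and~\ref{modulo} have no analogue for fields with
non-isolated singular points.

\begin{proposition}
Cubic fields without closed trajectories have infinitely many types.
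\end{proposition}

\begin{proof}
For $a>0$ consider
\[
v_a=(x-1)(x-2)\Bigl((ax-y)\pa x+(x+ay)\pa y\Bigr).
\]
Its singular set consists of the origin and the lines $x=1$ and $x=2$. The
other trajectories are the arcs into which these lines cut the spirals
$r=r_0e^{a\phi}$, so none of them is closed.

Let $j(a)$ be the least length of a sequence of nonsingular trajectories with
the following properties: the closure of the first contains the origin, the
closures of any two consecutive ones meet on the line $x=1$, and the closure of
the last meets the line $x=2$. An equivalence between two of the fields $v_a$
preserves the origin, which is the only isolated singular point. It also
preserves each line, since $x=1$ separates the origin from $x=2$. So $j(a)$ is
an invariant of the type.

Such a sequence consists of consecutive arcs of one spiral, and $j(a)$ is
finite. Before reaching $x=2$, the spiral makes at least
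$\lfloor\log2/(2\pi a)\rfloor$ full turns in the ring $1\le r\le2$, and each of
these turns meets the line $x=1$. Hence $j(a)\to\infty$ as $a\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALGM} A.~A.~Andronov, E.~A.~Leontovich, I.~I.~Gordon, A.~G.~Maier,
\emph{Theory of Bifurcations of Dynamic Systems on a Plane}, Wiley, 1973.

\bibitem{CL} C.~J.~Christopher, N.~G.~Lloyd, Polynomial systems: a lower bound
for the Hilbert numbers, \emph{Proc. Roy. Soc. London Ser.~A} \textbf{450}
(1995), 219--224.

\bibitem{Du} G.~F.~D.~Duff, Limit-cycles and rotated vector fields, \emph{Ann.
of Math.} \textbf{57} (1953), 15--31.

\bibitem{Ec} J.~\'Ecalle, \emph{Introduction aux fonctions analysables et
preuve constructive de la conjecture de Dulac}, Hermann, 1992.

\bibitem{F1} R.~M.~Fedorov, Lower bounds for the number of orbital topological
types of planar polynomial vector fields ``modulo limit cycles'', \emph{Mosc.
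Math. J.} \textbf{1} (2001), 539--550.

\bibitem{F2} R.~M.~Fedorov, Upper bounds for the number of orbital topological
types of planar polynomial vector fields ``modulo limit cycles'', \emph{Proc.
Steklov Inst. Math.} \textbf{254} (2006), 238--254. Numbering and constants are
quoted from arXiv:math/0402214.

\bibitem{GS} A.~Gasull, P.~Santana, A note on Hilbert 16th Problem,
arXiv:2407.13465.

\bibitem{Il} Yu.~S.~Ilyashenko, \emph{Finiteness Theorems for Limit Cycles},
Amer. Math. Soc., 1991.

\bibitem{LQS} J.~Liu, C.~Qin, X.~Sun, A power lower bound for the Hilbert
numbers of planar polynomial vector fields, arXiv:2611.37789.

\bibitem{Lu} E.~Lundberg, A quartic lower bound for the Hilbert number,
arXiv:2612.01169.

\bibitem{Me} K.~R.~Meyer, Energy functions for Morse Smale systems, \emph{Amer.
J. Math.} \textbf{90} (1968), 1031--1040.

\bibitem{OA} OpenAI, Uniform bounds for planar polynomial limit cycles,
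preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Pe} M.~M.~Peixoto, Structural stability on two-dimensional manifolds,
\emph{Topology} \textbf{1} (1962), 101--120.

\bibitem{Pk} L.~Perko, \emph{Differential Equations and Dynamical Systems}, 3rd
ed., Springer, 2001.

\bibitem{Sm} S.~Smale, Mathematical problems for the next century, \emph{Math.
Intelligencer} \textbf{20} (1998), no.~2, 7--15.

\bibitem{Tu} W.~T.~Tutte, A census of planar maps, \emph{Canad. J. Math.}
\textbf{15} (1963), 249--271.

\end{thebibliography}

\end{document}
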